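# Buying Private Data without Verification: Guarantees in Every Equilibrium, at Optimal Cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Ligett, Roth and Schoenebeck showed that an analyst who knows the prior can run a private survey of unverifiable bits that has *some* accurate equilibrium. They left open the problem of bad equilibria.

We give a jointly differentially private survey that needs only crude bounds on the prior and makes nonnegative payments. It has an accurate equilibrium, and *every* equilibrium, including mixed and asymmetric ones, is either accurate or detected by the analyst and worse paid. Equilibria of the second kind cannot be removed with finitely many messages. With countably many messages we remove them.

We also determine the optimal order of the budget. Under the cost model of the original main theorem, it falls from a constant to $O(1/n)$. Under the stronger model of Chen et al., the factor $\ln^2(1/\delta)$ disappears.

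## 1. Model

We use the population model of [GLRS]. Each agent $i\in[n]$ has a type $(b_i,c_i)\in\{0,1\}\times\mathbb R_{\ge0}$. The agents' common prior is symmetric, and $c_i$ is independent of $(b_{-i},c_{-i})$ given $b_i$. Hence, given the bits, the costs are independent and the law of $c_i$ depends only on $b_i$.

The analyst wants to estimate $\hat p=\frac1n\sum_i b_i$ within $\alpha$, with failure probability $\delta\le1/e$. Put $\Lambda=\ln(1/\delta)$ and $s_b=2b-1$. For $j\neq i$, put
$$p_b=\Pr[b_j=1\mid b_i=b],\qquad \Delta=p_1-p_0,\qquad d_0=p_0,\qquad d_1=1-p_1 .$$
Thus $d_b$ is the probability, given $b_i=b$, that another agent holds the opposite bit.

As in [GLRS], call $\tau>0$ an **$\eta$-threshold** if
$$\Pr[c_j>\tau\mid b_i=b]\le\eta\quad(b=0,1),\qquad \Pr\big[\#\{j:c_j>\tau\}>\eta n\big]\le\delta/2 .$$
Types with $c_i\le\tau$ are *low-cost*. The others are *high-cost*.

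**Mechanisms.** Each agent sends a message $m_i$ from a countable set. The message $\bot$ means nonparticipation and is paid zero. The mechanism produces a public outcome $o$ and payments $\pi_i$.

Fix $i$ and $m_{-i}$, and let $Q_m$ be the law of the *view* $(o,\pi_{-i})$ when $i$ sends $m$. The mechanism is **$\varepsilon$-jointly differentially private** ($\varepsilon$-JDP) if always $Q_m\le e^\varepsilon Q_{m'}$. The pointwise privacy loss is
$$L=\sup_{m,m'}\ln\frac{dQ_m}{dQ_{m'}}\le\varepsilon .$$

**Utilities.** Agent $i$ maximizes $\mathbb E[\pi_i-v_i]$. Her privacy cost $v_i$ is unknown to the analyst. It is a measurable function of her type, of $m_{-i}$ and of the view. We consider three classes of admissible costs.

* **Model I:** $0\le v_i\le\varepsilon c_i$, and $v_i$ may also depend directly on $m_i$.
* **Model II:** $0\le v_i\le\varepsilon c_i$. This contains the model of the main theorem of [GLRS], which follows [NOS].
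* **Model III:** $|v_i|\le c_iL$. This is the model of [CCKMV], used in [GLRS, §3.4].

An *equilibrium* is a Bayes–Nash equilibrium: a profile of measurable, possibly mixed and asymmetric strategies in which every type sends only best responses.

## 2. Previous work and new results

### Previous work

The mechanism of [GLRS, Theorems 3.2–3.4] needs the prior on bits and an $\eta$-threshold with $\eta<|\Delta|/2$. It has a truthful equilibrium with error $\alpha=2\eta$. Its payments can be negative, and it guarantees no accuracy in other equilibria.

Cummings, Ioannidis and Ligett [CIL] extended the approach to regression, with a known prior and an approximate truthful equilibrium. Wang, Ying and Zhang [WYZ] bound payments in the different setting of local privacy. Payment–accuracy lower bounds for verifiable data appear in [GR, NVX].

Without privacy, truth-telling can be made the best-paid equilibrium. See [JF, KLS] for a known prior, and [KS, SY] for an unknown prior, up to relabeling of the answers. These results do not certify the analyst's estimate when some other mixed equilibrium is played.

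I know of no earlier private survey of unverifiable bits with an accuracy guarantee in all equilibria, and of no improvement to the budgets of [GLRS] in their setting. The table compares budgets, suppressing factors that depend only on $p_0,p_1$.

| Cost model | [GLRS] | This paper (upper and lower bound) |
|---|---|---|
| I | $\tau\Lambda/\alpha$ (their proof applies) | $B_{\rm I}(\alpha)=\tau\Lambda/\alpha$ |
| II | $\tau\Lambda/\alpha$ | $B_{\rm II}(\alpha)=\tau\Lambda/(\alpha^2n)$ |
| III | $\tau\Lambda^2/(\alpha^2n)$ | $B_{\rm III}(\alpha)=\tau/(\alpha^2n)$ |

From now on, fix a cost model and write $B$ for its rate. Constants in $O(\cdot)$ are absolute.

### Results

The analyst knows numbers $\gamma,\Delta_0\in(0,1)$ such that
$$\Delta\ge\Delta_0,\qquad d_0,d_1\ge\gamma. \tag{H1}$$
To tell the two labels apart we also use
$$d_0(d_1-d_0)\ge\gamma. \tag{H2}$$
If $p=\Pr[b_i=1]$, then $d_0=p(1-\Delta)$ and $d_1=(1-p)(1-\Delta)$. So the hypotheses say, with margins, that the bits are positively but imperfectly correlated and that $1$ is a priori the rarer value. Set
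$$\eta=\min\{\alpha/2,\gamma/10\},\qquad \zeta=\min\{\gamma,\Delta_0\}/100,\qquad \alpha_*=\min\{\alpha,\zeta^2\}.$$

In our survey each participant answers $+1$, answers $-1$, or passes, and she also makes two forecasts. The analyst either announces an estimate or aborts.

**Theorem 1 (main theorem).** Let $n$ be at least a sufficiently large absolute constant times $\Lambda/\alpha_*$. There is a mechanism with finitely many messages, depending only on $n,\alpha,\delta,\tau,\gamma,\Delta_0$, that is $\varepsilon$-JDP with $\varepsilon=O(\Lambda/(\alpha_*n))$. For all admissible costs, and every prior that satisfies (H1) and has $\tau$ as an $\eta$-threshold, the following hold.

1. Payments are nonnegative, and their total is always $O(\zeta^{-3}B(\alpha_*))$.
2. There is an equilibrium in which every low-cost type gives the true answer $s_{b_i}$.
3. Every equilibrium has a sign $\omega\in\{\pm1\}$ such that every low-cost type answers $\omega s_{b_i}$ or passes. Moreover, every equilibrium is of one of two kinds.
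   * *Active.* No low-cost type passes. With probability at least $1-\delta$, the analyst does not abort and, if (H2) holds, the estimate is within $\alpha$ of $\hat p$. This holds for either value of $\omega$.
   * *Silent.* The analyst aborts with probability at least $1-\delta$.
4. Every low-cost type has a strictly higher expected payment in any active equilibrium than in any silent one. With an additional budget of $O(\tau\Lambda/\alpha_*)$, the same holds for utility, privacy costs included.

Under (H1) and (H2), therefore, **in every equilibrium the probability of announcing an inaccurate estimate is at most $\delta$.** Also, the tolerated fraction $\eta$ of high-cost agents no longer tends to zero with $\Delta$. Without (H2), the mechanism still publishes a statistic that estimates $\hat p$ in truthful equilibria, and $1-\hat p$ in the other active ones.

**Theorem 2 (no bad equilibria).** Assume the hypotheses of Theorem 1, including (H2). Let each message also contain a stake from a countable set, affecting only the sender's payment. In Model I, assume that $v_i$ does not depend on $i$'s own stake. Then there is a mechanism with nonnegative payments and the same privacy and budget bounds such that an equilibrium exists and **every** equilibrium is $\alpha$-accurate with probability at least $1-\delta$.

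The budget improvement needs neither (H1) nor (H2). It holds under the original hypotheses on the prior, with the original dependence on $\Delta$.

**Theorem 3 (known prior).** Let $p_0,p_1$ be known and $n\ge16\Lambda/\alpha$. Let $\tau$ be an $\eta$-threshold for any $\eta$ with $\eta\le\alpha/2$ and $\eta<|\Delta|/2$. There is a $16\Lambda/(\alpha n)$-JDP mechanism with messages $\{0,1,\bot\}$ and signed payments that has an equilibrium in which all low-cost types are truthful. This equilibrium is $\alpha$-accurate with probability at least $1-\delta$, and its expected total payment is
$$O\Big(\frac{|\Delta|}{|\Delta|-2\eta}\,B(\alpha)\Big).$$

Call a strategy profile **safe** if, for every admissible privacy cost, no low-cost type gains by switching to $\bot$. This is the participation guarantee established in [GLRS]. The equilibria in Theorems 1–3 are safe.

Call a prior **$\rho$-spread** if there is an interval $I\subseteq[\rho n,(1-\rho)n]$ of at least $\rho n$ integers with $\Pr[\sum_ib_i=k]\ge\rho/n$ for all $k\in I$.

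**Theorem 4 (optimality).** Let the prior be $\rho$-spread, with all $c_i=\tau$. Let $1/n\le\alpha\le\rho/6$ and $\delta\le\rho^4/64$. For any $\varepsilon$ and any $\varepsilon$-JDP mechanism, every safe profile that is $\alpha$-accurate with probability at least $1-\delta$ has expected total payment at least
$$\frac{\rho^3}{48}B_{\rm I}(\alpha),\qquad \frac{\rho^6}{1152}B_{\rm II}(\alpha),\qquad \frac{\rho^6}{144}B_{\rm III}(\alpha)$$
in Models I, II and III respectively. The mechanism may know the prior and may use negative payments.

For example, let the bits be i.i.d. Bernoulli$(\theta)$ given $\theta\sim\mathrm{Beta}(1,2)$. Then (H1) and (H2) hold with $\Delta_0=1/4$ and $\gamma=1/16$. Since $\Pr[\sum b_i=k]=\frac{2(n-k+1)}{(n+1)(n+2)}$, this prior is $\frac14$-spread for $n\ge4$. So the upper and lower bounds match in $n,\alpha,\delta,\tau$.

### Borrowed ideas

Eliciting forecasts in place of a prior is due to Prelec [P]. Comparisons between agents' forecasts appear in [RF, KS], and second-order forecasts in [CMP]. Ranking equilibria by a bonus that ignores one's own report follows [KLS, KS]. Paying from a private "billboard" follows [HHRRW, GLRS]. That privacy limits one agent's influence on expected utility is from [MT]. Our noise is in the spirit of the minimum-Fisher-information densities of [H, FS]. The stake in Theorem 2 is a relative of the integer game [M].

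## 3. Noise and existence of equilibria

Laplace noise that stays below $\alpha$ with probability $1-\delta$ has Fisher information of order $\Lambda^2/\alpha^2$. We use a density whose logarithm is steep only where there is little mass.

Let $u=1/\Lambda\le1$ and $\nu(z)=\max\{1-|z|,u\}$. Let $\xi$ have density
$$\varphi(z)=\frac1Z\begin{cases}(1-|z|)^2,&|z|\le1-u,\\ u^2e^{-2(|z|-1+u)/u},&|z|>1-u,\end{cases}\qquad Z=\frac{2+u^3}{3}.$$
This density is symmetric, positive and continuous, and $|(\ln\varphi)'|=2/\nu$ almost everywhere. Direct integration gives
$$\mathbb E\,\nu(\xi)^{-2}=\frac{2-u}{Z}\le3,\qquad \Pr[|\xi|>2]=\frac{u^3}{Z}e^{-2-2\Lambda}\le\frac{\delta}{20},\qquad \mathbb E|\xi|\le1. \tag{1}$$
The last bound holds because the overshoot of $|\xi|$ beyond $1-u$, when positive, is exponential with mean $u/2$.

A **billboard mechanism** is specified by finitely many *features* $x_k$, mapping messages to $[-1,1]$, and *widths* $a_k>0$. It publishes
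$$Y_k=\frac1n\sum_jx_k(m_j)+\frac{a_k}2\xi_k,$$
where the $\xi_k$ are independent copies of $\xi$. Every other public output is a function of $Y$, and $\pi_j$ is a function of $(m_j,Y)$. By (1), the noise in $Y_k$ exceeds $a_k$ in absolute value with probability at most $\delta/20$.

Put $H_k=4/(na_k)$, $H=\sum_kH_k$ and $\varepsilon=2\Lambda H$.

**Lemma 1.** If $\varepsilon\le1$, a billboard mechanism is $\varepsilon$-JDP. For any $m_{-i}$, a change of agent $i$'s message changes her expected privacy cost by at most $\kappa c_i$, where
$$\kappa_{\rm I}=2\Lambda H,\qquad\kappa_{\rm II}=14\Lambda H^2,\qquad\kappa_{\rm III}=96H^2 .$$

*Proof.* Fix $m_{-i}$. The view is then equivalent to $Y$. Changing $m_i$ shifts the argument of the $k$th factor $\varphi$ in the density of $Y$ by at most $H_k$. Since $\ln\varphi$ is $2\Lambda$-Lipschitz, $L\le\varepsilon$. This proves privacy. The Model I bound is immediate from $0\le v_i\le\varepsilon c_i$.

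Now generate $Y$ from message $m$ and noise $(\xi_k)$. We have $H_k\le u/2$, and $\nu$ is $1$-Lipschitz with $\nu\ge u$. Hence $\nu\ge\nu(\xi_k)/2$ on $[\xi_k-H_k,\xi_k+H_k]$. The arguments corresponding to any two messages lie in this interval and are at most $H_k$ apart. Therefore
$$L\le\sum_k\frac{4H_k}{\nu(\xi_k)} .$$
Minkowski's inequality and (1) give $\mathbb E_mL^2\le48H^2$, so $\mathbb E_mL\le7H$.

For another message $m'$, let $D=dQ_{m'}/dQ_m-1$. Then $\mathbb E_mD=0$ and $|D|\le e^L-1\le2L$. The change in expected cost is $\mathbb E_m[v_iD]$. In Model II,
$$|\mathbb E_m[v_iD]|=|\mathbb E_m[(v_i-\varepsilon c_i/2)D]|\le\varepsilon c_i\,\mathbb E_mL\le14\Lambda H^2c_i .$$
In Model III, $|\mathbb E_m[v_iD]|\le2c_i\mathbb E_mL^2\le96H^2c_i$. ∎

Write $\beta=\kappa\tau$. No low-cost type can save more than $\beta$ in privacy cost by deviating.

The next lemma supplies best responses for the high-cost types too.

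**Lemma 2.** Consider a mechanism with finitely many messages and integrable payments. Restrict each type to a nonempty set of messages that depends only on its bit and on whether it is low-cost. The restricted game has an equilibrium.

*Proof.* Modulo null sets, agent $i$'s permitted strategies $\sigma_i$ form a nonempty, convex, weakly compact subset of an $L^2$ space over her type distribution. Let $U_i(m,m_{-i},b_i,c_i)$ be her utility averaged over the mechanism's coins. Then $U_i/(1+c_i)$ is bounded. Its expectation is a finite sum of terms
$$\Pr[m_{-i}\mid b_i=b]\cdot\mathbb E\Big[\mathbf 1_{\{b_i=b\}}\,\sigma_i(m\mid b_i,c_i)\,\frac{U_i(m,m_{-i},b_i,c_i)}{1+c_i}\Big].$$
The first factor is a polynomial in the weakly continuous quantities $\Pr[m_j\mid b_j]$, $j\ne i$. The second is linear and weakly continuous in $\sigma_i$.

By the Fan–Glicksberg fixed point theorem [G], a game has an equilibrium if its strategy sets are nonempty compact convex subsets of locally convex spaces and its payoffs are continuous and affine in each player's own strategy. In such an equilibrium almost every type best-responds. Assign permitted best responses to the remaining null set of types, which changes nobody else's payoff. ∎

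**Proof of Theorem 3.** Use the single feature $x(m)=\mathbf 1_{\{m=1\}}$ with width $\alpha/2$, so that $H=8/(\alpha n)$. Announce $Y$. Let $y_i=(nY-x(m_i))/(n-1)$, which does not depend on $m_i$. Pay a participant
$$\pi_i=\frac{\beta\operatorname{sgn}\Delta}{|\Delta|/2-\eta}\,(2m_i-1)\Big(y_i-\frac{p_0+p_1}2\Big).$$

Restrict low-cost types to the truth and apply Lemma 2. The noise has mean zero, so $|\mathbb E[y_i\mid b_i=b]-p_b|\le\eta$. In expectation, the truth therefore pays at least $\beta$, a lie pays at most $-\beta$, and $\bot$ pays $0$. By Lemma 1, the profile is safe and is an equilibrium of the unrestricted game.

Each agent's expected payment is at most $\beta(|\Delta|+2\eta)/(|\Delta|-2\eta)$, and $n\beta=O(B(\alpha))$. The error is at most $\eta+\alpha/2\le\alpha$, except with probability $\delta/2+\delta/20$. ∎

## 4. The main mechanism

Let $\Gamma\subset[-1,1]$ be a set of $\lceil1/\zeta\rceil$ points such that every point of $[-1,1]$ is within $\zeta$ of $\Gamma$. Define
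$$\psi(z)=\operatorname{sgn}(z)\,\mathbf 1_{\{|z|>6\zeta\}} .$$

**Messages.** An agent sends $\bot$ or a triple $(r,f,g)\in\{-1,0,1\}\times\Gamma\times\Gamma$. Here $r$ is her answer, with $0$ meaning "pass". The number $f$ is her forecast of the average answer, and $g$ is her forecast of the average $f$.

**Billboard.** All features of $\bot$ are zero. The features of a triple are as follows.

| Coordinate | Feature | Width |
|---|---|---|
| $R$ | $r$ | $\min\{\alpha/2,\zeta\}$ |
| $P$ | $\mathbf 1_{\{f^2>rg\}}$ | $\min\{\alpha/2,\zeta\}$ |
| $F$ | $f$ | $\zeta$ |
| $A$ | $\lvert r\rvert$ | $\zeta$ |
| $C^z$, for $z\in\Gamma$ | $\psi(z-f)$ | $\zeta$ |

**Output.** If $A<1/2$, abort. Otherwise announce the estimate $P$.

**Payments.** For a coordinate $X$ with feature $x$, let $X_i$ be $X-x(m_i)/n$ clipped to $[-1,1]$. For $A$, clip to $[0,1]$ instead. Thus $X_i$ does not depend on $m_i$.

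Let $K=\beta/\zeta^3$ and $G\ge100K$. Take $G=100K$ unless stated otherwise. An agent who sends $(r,f,g)$ is paid
$$\pi_i=K\Big[9-(f-R_i)^2-(g-F_i)^2+\zeta^2\Big(rC_i^{f}-\frac\gamma2|r|\Big)\Big]+G\,A_i. \tag{2}$$

Answering $+1$ is thus a bet, for a fee, that one's forecast is above other people's. Answering $-1$ is the opposite bet. Agents with different bits cannot both expect to be above the others. This will exclude pooling on one answer, so an uninformative equilibrium must show up as passing, which the analyst observes.

**Privacy and budget.** We have $H=O(1/(\alpha_*n))$, so the assumption on $n$ gives $\varepsilon\le1$ and Lemma 1 applies. Hypothesis (H1) forces $\gamma\le1/2$. Together with $\varepsilon\le1$, this gives
$$\zeta\le0.005,\qquad\eta\le0.05,\qquad n\ge8\Lambda/\zeta\ge1600\Lambda .$$
The bracket in (2) lies in $[0.9,10]$. Every participant therefore receives between $0.9K$ and $10K+G$. The total is at most $110n\beta/\zeta^3=O(\zeta^{-3}B(\alpha_*))$. This proves the privacy claim and part 1 of Theorem 1.

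## 5. Analysis of all equilibria

### A representative peer

Let $h_b=\Pr[c_j>\tau\mid b_j=b]$. The threshold condition gives $(1-p_0)h_0+p_0h_1\le\eta$. Both coefficients are at least $\gamma$, so
$$h_0+h_1\le\eta/\gamma\le0.1. \tag{3}$$

Fix any strategy profile. For a feature $x$, define
$$\bar x_b=\frac1n\sum_j\mathbb E[x(m_j)\mid b_j=b],\qquad \langle x\rangle_b=(1-d_b)\bar x_b+d_b\bar x_{1-b}.$$
Thus $\langle x\rangle_b$ is the expected feature of a *peer* who uses the strategy of a uniformly random agent and has bit $1-b$ with probability $d_b$. This peer is high-cost with probability at most $\eta$.

For every coordinate $X$ with feature $x$,
$$\big|\mathbb E[X_i\mid b_i=b,c_i]-\langle x\rangle_b\big|\le\zeta. \tag{4}$$
To see this, note that $\frac1n\sum_{j\neq i}x(m_j)$ lies in the clipping interval. So it differs from $X_i$ by at most the absolute value of the noise, whose mean is at most $\zeta/2$. For $j\ne i$, the message $m_j$ is independent of $i$'s type given $b_j$. The conditional mean of this average therefore differs from $\langle x\rangle_b$ only by the omitted term $j=i$, which is at most $1/n\le\zeta/2$ in absolute value.

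Below, expectations involving agent $i$'s payment are conditioned on her type.

### Forecasts

**Lemma 3.** Against any profile, a low-cost type strictly prefers every triple to $\bot$. If she has bit $b$ and cannot improve on $(r,f,g)$ by changing $f$ or $g$, then
$$|f-\langle r\rangle_b|\le3\zeta,\qquad|g-\langle f\rangle_b|\le3\zeta. \tag{5}$$

*Proof.* Every triple pays at least $0.9K>\beta$, which proves the first claim.

We have $\mathbb E(f-R_i)^2=(f-\mathbb ER_i)^2+\operatorname{Var}R_i$. Replace $f$ by the grid point nearest to $\mathbb ER_i$. The last term of the bracket in (2) changes by at most $2\zeta^2$, and the expected privacy cost by at most $K\zeta^3$. Since this change is not profitable,
$$(f-\mathbb ER_i)^2\le\zeta^2+2\zeta^2+\zeta^3\le4\zeta^2 .$$
The same argument gives $|g-\mathbb EF_i|\le2\zeta$. Now apply (4). ∎

The first claim shows that every profile is safe. Call a profile *calibrated* if low-cost types send only triples satisfying (5). By Lemma 3, every equilibrium is calibrated.

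### Answers

Define
$$\lambda=(\bar r_1-\bar r_0)/2,\qquad\omega=\operatorname{sgn}\lambda,$$
with $\omega=1$ if $\lambda=0$. Since $d_0+d_1=1-\Delta$,
$$\omega s_b\big(\langle r\rangle_b-\langle r\rangle_{1-b}\big)=2|\lambda|\Delta. \tag{6}$$

**Lemma 4.** Against a calibrated profile, every best response of a low-cost type with bit $b$ has $r\in\{0,\omega s_b\}$. If $|\lambda|>0.06$, it has $r=\omega s_b$.

*Proof.* By Lemma 3, a best response is a triple $(r,f,g)$ satisfying (5). Consider a low-cost peer with forecast $f'$.

* If the peer has bit $b$, then $|f-f'|\le6\zeta$, so $\psi(f-f')=0$.
* If the peer has bit $1-b$, then (5) and (6) give $\omega s_b(f-f')\ge2|\lambda|\Delta-6\zeta$. Hence $\omega s_b\psi(f-f')\ge0$. If $|\lambda|>0.06$, then $2|\lambda|\Delta>12\zeta$, so $\omega s_b\psi(f-f')=1$.

A high-cost peer contributes at least $-1$ and occurs with probability at most $\eta$. Put $w=\omega s_b\,\mathbb EC_i^f$. By (4),
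$$w\ge-\eta-\zeta\ge-0.11\gamma,$$
and if $|\lambda|>0.06$,
$$w\ge d_b-2\eta-\zeta\ge0.79\gamma .$$

Hold $f$ and $g$ fixed. Relative to passing, answering $-\omega s_b$ changes the expected payment by
$$K\zeta^2(-w-\gamma/2)\le-0.39\gamma K\zeta^2<-\beta .$$
So that answer is never a best response. If $|\lambda|>0.06$, answering $\omega s_b$ instead of passing gains
$$K\zeta^2(w-\gamma/2)\ge0.29\gamma K\zeta^2>\beta .$$
So passing is not a best response either. ∎

Call an equilibrium **active** if $|\lambda|>0.06$, and **silent** otherwise.

### Decoding

The analyst does not know $\omega$. The forecasts nevertheless identify each agent's true bit.

**Lemma 5.** Assume (H2). In an active equilibrium, every message sent by a low-cost type with bit $b$ satisfies $\mathbf 1_{\{f^2>rg\}}=b$.

*Proof.* By Lemma 4, all low-cost types answer $r=\omega s_b$. Define
$$f_b^*=\omega s_b(1-2d_b),\qquad g_b^*=(1-d_b)f_b^*+d_bf_{1-b}^*,\qquad \chi=3\zeta+2\eta .$$
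Then $|\langle r\rangle_b-f_b^*|\le2\eta$, so (5) gives $|f-f_b^*|\le\chi$. Applying this bound to low-cost peers gives $|\langle f\rangle_b-g_b^*|\le\chi+2\eta$. By (5) again, $|g-g_b^*|\le2\chi$.

Consequently $f^2-rg$ is within $4\chi\le0.92\gamma$ of
$$\begin{aligned}(f_b^*)^2-\omega s_bg_b^*&=(1-2d_b)^2-(1-d_b)(1-2d_b)+d_b(1-2d_{1-b})\\&=2d_b(d_b-d_{1-b}).\end{aligned}$$
By (H2), this is at least $2\gamma$ for $b=1$ and at most $-2\gamma$ for $b=0$. ∎

### Proof of Theorem 1, parts 2–4

**Part 2.** Restrict low-cost types to triples with $r=s_{b_i}$, and take an equilibrium of the restricted game from Lemma 2. Forecasts are unrestricted, so this profile is calibrated by Lemma 3. Also $\lambda\ge1-h_0-h_1\ge0.9$.

By Lemma 4, every unrestricted best response of a low-cost type has $r=s_{b_i}$ and is therefore permitted. Hence the profile is an equilibrium of the unrestricted game, and it is active.

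**Part 3.** The statements about answers follow from Lemma 4.

Consider an active equilibrium. With probability at least $1-\delta/2-3\delta/20$, at most $\eta n$ agents are high-cost and the noises in $A,P,R$ are within their widths. On this event $A\ge1-\eta-\zeta>1/2$, so the analyst does not abort. Under (H2), Lemma 5 gives
$$|P-\hat p|\le\eta+\alpha/2\le\alpha .$$
Even without (H2), $|(1+\omega R)/2-\hat p|\le\alpha$ on this event. So $(1+R)/2$ is the statistic mentioned after Theorem 1.

Now consider a silent equilibrium. Let
$$q_b=\frac1n\sum_j\mathbb E[\,|r_j|\mid b_j=b\,],$$
where $\bot$ counts as $r_j=0$. Low-cost types satisfy $\omega s_br=|r|$, and all types satisfy $\omega s_br\ge|r|-2$. Hence
$$2|\lambda|=\sum_b\omega s_b\bar r_b\ge q_0+q_1-2(h_0+h_1).$$
Together with (3), this gives
$$q_0+q_1\le0.12+0.2=0.32. \tag{7}$$
Given any vector of bits, the variables $|r_j|$ are independent and their average has mean at most $q_0+q_1$. By Hoeffding's inequality, the average exceeds $0.49$ with probability at most $e^{-2n(0.17)^2}\le\delta/2$. The noise in $A$ exceeds $0.005$ with probability at most $\delta/20$. So the analyst aborts with probability at least $1-\delta$.

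**Part 4.** By (4) and (7), for every type,
$$\mathbb EA_i\ge1-\eta-\zeta\ge0.945\quad\text{(active)},\qquad\mathbb EA_i\le0.325\quad\text{(silent)}. \tag{8}$$
A low-cost type therefore expects at least $0.945G$ in an active equilibrium, and at most $10K+0.325G\le0.425G$ in a silent one. The difference exceeds $G/2$.

Her privacy cost always lies in $[-\varepsilon\tau,\varepsilon\tau]$. Taking $G=\max\{100K,4\varepsilon\tau\}$ thus makes her utility strictly higher too. This adds at most $4n\varepsilon\tau=O(\tau\Lambda/\alpha_*)$ to the budget. ∎

### Proof of Theorem 2

Let each participant also choose a stake $t\in\{0,\frac12,\frac23,\frac34,\dots\}$, which the features ignore. Add $Kt(\frac12-A_i)$ to her payment, and always announce $P$.

Participants now receive between $0.4K>\beta$ and $10.5K+G$. An agent's stake does not affect her privacy cost. Lemmas 1 and 3–5, the accuracy argument and (8) therefore remain valid, with the stake held fixed in every deviation.

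In a silent equilibrium, (8) shows that a low-cost type would gain strictly by raising her stake. There is no largest stake, so no silent equilibrium exists. Every equilibrium is thus active, and hence accurate.

For existence, fix all stakes at zero and take the equilibrium from Theorem 1(2). By (8), a positive stake lowers the expected payment of any triple for any type. So this profile remains an equilibrium. ∎

## 6. Proof of Theorem 4

We show that accuracy forces agents to influence the output, and then choose privacy costs that charge for this influence.

**A random path of databases.** Let $\ell=\lfloor2\alpha n\rfloor+1$, so that $2\alpha n<\ell\le3\alpha n\le\rho n/2$. Choose $k$ uniformly among the at least $\rho n/2$ integers with $k,k+\ell\in I$. Independently, order the agents uniformly at random.

For $0\le t\le\ell$, let $b^t$ be the indicator vector of the first $k+t$ agents. For $t\ge1$, let $i_t$ be the agent at which $b^{t-1}$ and $b^t$ differ.

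The prior is symmetric and $\rho$-spread, so the law of each $b^t$ is at most $2/\rho^2$ times the prior. Given $b^{t-1}$, the agent $i_t$ is uniform among its zeros. Given $b^t$, she is uniform among its ones. Both sets have at least $\rho n$ elements.

For nonnegative functions $\phi_i$ of the bit vector, write $\bar\phi=\frac1n\sum_i\mathbb E_{\rm prior}\,\phi_i$. The preceding paragraph gives
$$\sum_{t=1}^{\ell}\mathbb E\big[\phi_{i_t}(b^{t-1})+\phi_{i_t}(b^t)\big]\le\frac{4\ell}{\rho^3}\bar\phi\le\frac{12\alpha n}{\rho^3}\bar\phi. \tag{9}$$

Let $\mathcal E$ be the event that the mechanism announces an estimate within $\alpha$ of $k/n$. Put $\delta'=2\delta/\rho^2\le1/4$. By accuracy and $\ell>2\alpha n$,
$$\Pr[\mathcal E\text{ on }b^0]\ge1-\delta',\qquad\Pr[\mathcal E\text{ on }b^\ell]\le\delta'. \tag{10}$$

**Influence.** For given $m_{-i}$, let $\bar Q$ be the law of the view when $i$ follows her strategy for bit $b_i$. It is a mixture of the laws $Q_m$. Define
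$$V_i(b)=\mathbb E\big[\mathrm{TV}(\bar Q,Q_\bot)\mid b\big],$$
where the expectation is over $m_{-i}$.

Suppose $b$ and $b'$ differ only at $i$. Comparing both with the case in which $i$ sends $\bot$ shows that their output laws are within total variation distance $V_i(b)+V_i(b')$. The two probabilities in (10) differ by at least $1/2$. So (9) gives
$$\bar V\ge\frac{\rho^3}{24\alpha n}. \tag{11}$$

**Participation.** Let $N_i(b)=\Pr[m_i\ne\bot\mid b_i]$. Couple the message profiles $m^0,m^\ell$ generated on $b^0,b^\ell$ so that they agree outside $\{i_1,\dots,i_\ell\}$. Let $W$ be their Hamming distance. Wherever they differ, at least one message is not $\bot$. Hence (9) gives $\mathbb EW\le12\alpha n\bar N/\rho^3$.

Apply the privacy inequality $W$ times, and use $\Pr[W>2\mathbb EW]\le1/2$:
$$\delta'\ge\mathbb E\big[e^{-\varepsilon W}\Pr[\mathcal E\mid k,m^0]\big]\ge e^{-2\varepsilon\mathbb EW}\big(1-\delta'-\tfrac12\big)\ge\tfrac14e^{-2\varepsilon\mathbb EW}.$$
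Thus $2\varepsilon\mathbb EW\ge\ln(\rho^2/(8\delta))\ge\Lambda/2$, and
$$\varepsilon n\ge\varepsilon n\bar N\ge\frac{\rho^3\Lambda}{48\alpha}. \tag{12}$$

**Payments.** In a safe profile, each agent's expected payment is at least the privacy cost she would save by sending $\bot$, for every admissible $v_i$.

* In Model I, take $v_i=\varepsilon\tau\mathbf 1_{\{m_i\ne\bot\}}$. The expected total payment is at least $\tau\varepsilon n\bar N$.
* In Model II, take $v_i=\varepsilon\tau\mathbf 1_{\{d\bar Q/dQ_\bot>1\}}$. Given $b_i$ and $m_{-i}$, the saving is $\varepsilon\tau\,\mathrm{TV}(\bar Q,Q_\bot)$. The total is at least $\tau\varepsilon n\bar V$.
* In Model III, take $v_i=\tau\ln(d\bar Q/dQ_\bot)$. This is admissible because $\bar Q$ is a mixture of the $Q_m$. By Pinsker's inequality, the saving is
$$\tau\big[\mathrm{KL}(\bar Q\|Q_\bot)+\mathrm{KL}(Q_\bot\|\bar Q)\big]\ge4\tau\,\mathrm{TV}(\bar Q,Q_\bot)^2 .$$
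By Jensen's inequality, the total is at least $4\tau n\bar V^2$.

Substituting (11) and (12) gives the three bounds. ∎

The proof uses only deviations to $\bot$, so it also applies to verifiable data. For fixed $\rho,\gamma,\Delta_0$, it follows that giving up verification, giving up knowledge of the prior, and protecting against all equilibria together cost only a constant factor.

## 7. Limits of the results

**Finite mechanisms must be allowed to abort.** This is the standard babbling argument. Take $v_i\equiv0$. The expected payments define a finite game, which has a mixed Nash equilibrium. Playing it regardless of type is an equilibrium of the survey, and its output is independent of the bits. It is accurate with probability at most $\sup_x\Pr[|\hat p-x|\le\alpha]$.

Theorem 2 therefore needs infinitely many messages. Like an integer game, it works by making best responses fail to exist in bad profiles. Theorem 1 uses no such device.

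**Some knowledge that distinguishes the labels is necessary** (compare [KS]). Take $v_i\equiv0$ and an accurate equilibrium for some prior. Complementing all bits gives an equilibrium for the complemented prior whose output estimates $1-\hat p$. A mechanism can give our guarantee for both priors only if $|\hat p-\frac12|\le\alpha$ with probability at least $1-2\delta$. Complementation swaps $d_0$ and $d_1$, and (H2) breaks this symmetry.

**Scope.** The dependence on $\gamma$ and $\Delta_0$ in Theorems 1 and 2 is polynomial and is not claimed to be optimal. The lower bounds in Models II and III use costs that depend on the agent's bit and on the others' messages. Our Model II is thus somewhat larger than the class written down in [GLRS], and the upper bounds cover both.
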